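\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\De}{\Delta}
\newcommand{\ft}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\less}{\smallsetminus}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Mass linear functions in dimension four]
{A short proof of the classification of essential mass linear functions in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McDuff and Tolman classified the smooth $4$-dimensional polytopes that carry an essential mass linear function. We give a short, self-contained proof of their theorem. The new ingredient is to sort the facets by the signs of their coefficients. The positive facets always have a common face. If it is a vertex or an edge, the polytope is combinatorially a product of simplices. In the one remaining case it is a polygon, and the required blowdowns can be read off from its sides.

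The argument does not use the classification in dimensions two and three. It also shows that a smooth $n$-dimensional polytope with $2n$ asymmetric facets is a product of intervals, which answers a question of McDuff and Tolman.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of main results}

McDuff and Tolman introduced mass linear functions in \cite{I} in order to study the map $\pi_1(T)\to\pi_1(\mathrm{Symp}(M,\omega))$ for a symplectic toric manifold. They classified the essential ones in dimensions at most three in \cite{I}, and in dimension four in \cite{II}. The purpose of this paper is to give a simpler proof of the latter result. We first recall their terminology.

Let $\ft$ be an $n$-dimensional real vector space with a lattice. We write a polytope in $\ft^*$ as
$$
\De=\De(\ka)=\{x\in\ft^*\mid \ell_i(x)\ge0 \text{ for } 1\le i\le N\},
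\qquad \ell_i(x)=\ka_i-\langle\eta_i,x\rangle,
$$
where the {\bf conormals} $\eta_i$ are primitive lattice vectors and each $\ell_i$ cuts out a facet $F_i$. For a set $I$ of indices, put
$$
F_I=\bigcap_{i\in I}F_i,\qquad \eta_I=\sum_{i\in I}\eta_i,\qquad \ell_I=\sum_{i\in I}\ell_i .
$$
All our polytopes are {\bf smooth}: the conormals at each vertex form a basis of the lattice. Each face is then a smooth polytope in its own affine span. As in \cite{I}, we identify polytopes that differ by a translation and an isomorphism of lattices. The standard $k$-simplex is denoted by $\De_k$.

Let $c_\De(\ka)$ be the center of mass of $\De(\ka)$. A vector $H\in\ft$ is {\bf mass linear} if there are real numbers $\ga_i$, its {\bf coefficients}, such that
\begin{equation}\label{eq:ml}
\langle H,c_\De(\ka')\rangle=\sum\ga_i\ka_i'
\end{equation}
for all $\ka'$ near $\ka$. The facet $F_i$ is {\bf symmetric} if $\ga_i=0$ and {\bf asymmetric} otherwise. A face is symmetric if it is an intersection of symmetric facets.

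Two facets are {\bf equivalent}, written $F_i\sim F_j$, if some lattice automorphism is, for every $\ka'$ near $\ka$, the linear part of an affine symmetry of $\De(\ka')$ that carries $F_i$ to $F_j$. One calls $H$ {\bf inessential} if it is a linear combination of differences $\eta_i-\eta_j$ with $F_i\sim F_j$, and {\bf essential} otherwise.

The classification involves bundles, double expansions and blowups; these are recalled in Definitions \ref{def:bundle}, \ref{def:dexp} and \ref{def:blowup}. Only the following blowups occur.

\begin{defn}\label{def:allowed}
Let $\De$ be the blowup of a $4$-dimensional polytope $\ov\De$ along a face $f$. Suppose that $H$ is mass linear on both polytopes, with coefficient zero on the new facet and the same coefficients on the others. The blowup is {\bf allowed} if either
\begin{itemize}
\item $f$ is a symmetric $2$-face, or
\item $f$ is an edge $\ov F_i\cap\ov F_j\cap\ov F_g$ that meets every asymmetric facet, where $\ov F_g$ is symmetric, $\ga_i+\ga_j=0$, and $\ov F_i,\ov F_j$ are two of exactly four asymmetric facets.
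\end{itemize}
\end{defn}

\begin{thm}[McDuff--Tolman]\label{thm:main}
Suppose that $H$ is an essential mass linear function on a smooth $4$-dimensional polytope $\De$. Then $\De$ is obtained by a (possibly empty) sequence of allowed blowups from a smooth polytope $\ov\De$ that satisfies {\rm(a)} or {\rm(b)}.
\begin{itemize}
\item[(a)] $H$ is mass linear and essential on $\ov\De$, and $\ov\De$ is
\begin{itemize}
\item[(a1)] a $\De_3$ bundle over $\De_1$,
\item[(a2)] a $\De_1$ bundle over a $\De_2$ bundle over $\De_1$, or
\item[(a3)] a $\De_2$ bundle over a polygon.
\end{itemize}
\item[(b)] $H$ is inessential on $\ov\De$, and $\ov\De$ is a double expansion of a polygon whose four base-type facets are exactly the asymmetric facets.
\end{itemize}
\end{thm}

This is \cite[Theorem 1.1.1]{II}. The last clause of Definition \ref{def:allowed} is not part of the statement there, and including it only strengthens the conclusion.

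Our proof is organized around the sets of {\bf positive} and {\bf negative} indices,
$$
A_+=\{i\mid\ga_i>0\},\qquad A_-=\{i\mid\ga_i<0\},\qquad A=A_+\cup A_- .
$$
Its main new ingredient holds in every dimension.

\begin{thm}\label{thm:product}
Let $H$ be a mass linear function on a smooth $n$-dimensional polytope $\De$. If $|A_+|\ge n-1$, then $\De$ is combinatorially equivalent to a product of simplices.
\end{thm}

For brevity we call such a polytope a {\bf combinatorial product}.

\subsection{Proof of Theorem \ref{thm:main}}

Here we deduce the theorem from the propositions proved below. By Lemma \ref{le:basic}, an essential $H$ has at least three asymmetric facets, and both signs occur. After replacing $H$ by $-H$ if necessary, we have $|A_+|\ge|A_-|\ge1$ and $|A_+|\ge2$.

\medskip
\noindent{\bf Step 1:} {\it If $|A_+|\ge3$, then $\De$ itself satisfies {\rm(a)}.}

\smallskip
By Theorem \ref{thm:product}, $\De$ is a combinatorial product. By Proposition \ref{prop:tower}, every combinatorial product on which $H$ is essential satisfies (a).

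\medskip
\noindent{\bf Step 2:} {\it If $|A_+|=2$, then $\De$ satisfies {\rm(a)} or is an allowed blowup.}

\smallskip
There are three or four asymmetric facets. Propositions \ref{prop:three} and \ref{prop:four} show that $\De$ is a $\De_2$ bundle over a polygon, a combinatorial product, or an allowed blowup. In the first two cases (a) holds, again by Proposition \ref{prop:tower}.

\medskip
\noindent{\bf Step 3:} {\it Induction on the number of facets.}

\smallskip
If $\De$ satisfies (a), take $\ov\De=\De$. Otherwise $\De$ is an allowed blowup of a polytope $\De'$ with one facet fewer. If $H$ is essential on $\De'$, apply the inductive hypothesis to $\De'$. If it is not, then $\De'$ satisfies (b) by Proposition \ref{prop:caseb}. \qed

\subsection{Comments}

The proof in \cite{II} restricts $H$ to symmetric faces and appeals to the lists of mass linear pairs in dimensions two and three. When no facet is symmetric, it relies on the appendix to \cite{I}, written with Timorin. Theorem \ref{thm:product}, applied either to $\De$ or to its symmetric facets, replaces all of this input. It also replaces the separate treatments in \cite[\S4.3]{II} of polytopes with five or more asymmetric facets and of those with an asymmetric facet that misses another facet. Finally, when $|A_+|=2$ the polygon $F_{A_+}$ meets every symmetric face, so we do not need the classification of the components of the union of the symmetric facets in \cite[\S4.2]{II}.

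We prove everything that we use beyond elementary facts about polytopes, but several of the ideas are borrowed. Differentiating \eqref{eq:ml} to obtain relations among volumes of faces is the method of \cite{I} and of McDuff \cite[\S4]{Mc}, and it rests on Timorin's work \cite{Tim}. Lemma \ref{le:basic}(ii) is a numerical form of the fact that asymmetric facets are ``powerful'' \cite[Proposition A.2]{I}. Lemma \ref{le:bat} is due to Batyrev \cite{Bat}. The results of \S\ref{ss:exp} and \S\ref{ss:down} are adapted from \cite{II}.

The plan of finding a facet to blow down among the sides of a polygon $F_{ij}$ also comes from \cite{II}. In particular, our treatment of three asymmetric facets is a streamlined form of \cite[\S4.1]{II}, and the planes that appear in \S\ref{ss:four} are those of \cite[Lemma 4.2.5]{II}. Toric manifolds over wedges of polygons, which are closely related to the polytopes of \S\ref{ss:three}, were later classified by Choi and Park \cite{CP}; we do not use their results.

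\medskip
\noindent{\bf Organization of the paper.}
Section \ref{sec:con} collects the background on mass linearity and on the three constructions. Section \ref{sec:sign} contains the sign argument and proves Theorem \ref{thm:product}. Section \ref{sec:4d} treats $4$-dimensional polytopes with two positive facets. Section \ref{sec:further} gives two other applications of Theorem \ref{thm:product}.

\section{Constructions}\label{sec:con}

\subsection{Review of basic results}

The {\bf nerve} of $\De$ is the simplicial complex $K=K(\De)=\{I\mid F_I\ne\emptyset\}$. A set of indices that is not in $K$ is a {\bf nonface}. We index the facets of a face by the facets of $\De$ that cut them out. We write $\partial P$ for the complex of proper subsets of $P$, and $*$ for the join.

In these terms, $\De$ is a combinatorial product when $K=\partial P_1*\dots*\partial P_r$ for a partition of the indices into {\bf blocks} $P_1,\dots,P_r$. In that case each block has at least two elements, each vertex omits exactly one index from each block, and $r=N-n$. The two facets that cut off the ends of an edge belong to the same block.

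\begin{lemma}\label{le:nerve}
\begin{itemize}
\item[(i)] If $\De$ and $\De'$ have the same dimension and $K(\De)\subset K(\De')$, then $K(\De)=K(\De')$.
\item[(ii)] If $\De$ has $N-n$ pairwise disjoint nonfaces, then it is a combinatorial product with these as its blocks.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the edge graph of $\De$ is an $n$-regular subgraph of the connected $n$-regular edge graph of $\De'$, so the two coincide.

In (ii), call the nonfaces $P_1,\dots,P_r$. A vertex omits only $r=N-n$ indices, so it omits one from each $P_s$ and no others. No facet contains every vertex, so the $P_s$ cover all the indices. Thus $K\subset\partial P_1*\dots*\partial P_r$, and (i) applies.
\end{proof}

Give each face the measure determined by its lattice, and let $V_I$ be the volume of $F_I$. Thus $V_I=1$ if $F_I$ is a vertex, and $V_I=0$ if $I$ is a nonface. Let $\ka$ vary over the {\bf chamber} of $\De$, the open convex set on which the nerve stays the same. For a fixed polynomial $p$, the integral $\int_{F_I}p$ is a polynomial in $\ka$, and
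\begin{equation}\label{eq:diff}
\frac{\partial}{\partial\ka_j}\int_{F_I}p=\int_{F_{I\cup j}}p\qquad\text{for } j\notin I,
\end{equation}
because moving $F_j$ outwards adds a thin layer along $F_{I\cup j}$. In particular, \eqref{eq:ml} holds on the whole chamber once it holds near $\ka$.

The next lemma is essentially contained in \cite[\S3]{I}.

\begin{lemma}\label{le:equiv}
For $i\ne j$ the following are equivalent.
\begin{itemize}
\item[(i)] $F_i\sim F_j$.
\item[(ii)] The polynomials $V_i$ and $V_j$ are linearly dependent.
\item[(iii)] The conormals $\eta_k$ with $k\ne i,j$ do not span $\ft$.
\item[(iv)] There is an integral $\xi\in\ft^*$, called a {\bf root}, with $\langle\eta_i,\xi\rangle=1$, $\langle\eta_j,\xi\rangle=-1$, and $\langle\eta_k,\xi\rangle=0$ for $k\ne i,j$.
\end{itemize}
In this case $V_i=V_j$ and $\langle\eta_i-\eta_j,c_\De(\ka)\rangle=\ka_i-\ka_j$.
\end{lemma}

\begin{proof}
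Lattice automorphisms preserve the measures, so (i) gives $V_i=V_j$ and hence (ii).

To obtain (iii) from (ii), it suffices to show that any identity $\sum b_kV_k=0$ has $b_k=\langle\eta_k,\xi\rangle$ for some $\xi$. Every $\xi$ gives such an identity, since volume is translation invariant. Subtracting one of these, we may assume that $b_k=0$ for the facets through some vertex. Let $F_J$ be an edge at this vertex whose other end lies on $F_m$. Differentiating the identity once in each variable indexed by $J$ gives $b_m=0$, by \eqref{eq:diff}. So $b$ also vanishes on the facets through each neighboring vertex, and therefore $b=0$.

Given (iii), choose $\xi\ne0$ annihilated by the $\eta_k$ with $k\ne i,j$. Since $\De$ is bounded, $\langle\eta_i,\xi\rangle$ and $\langle\eta_j,\xi\rangle$ are nonzero and of opposite signs. Scale $\xi$ so that the first equals $1$. The basis of conormals at a vertex of $F_i\less F_j$ shows that $\xi$ is integral and primitive. The basis at a vertex of $F_j\less F_i$ then shows that $\langle\eta_j,\xi\rangle=-1$. This is (iv).

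Given (iv), the reflection $x\mapsto x+(\ell_i(x)-\ell_j(x))\xi$ exchanges $\ell_i$ with $\ell_j$ and preserves the other $\ell_k$. This proves (i). The reflection fixes $c_\De$, so $\ell_i(c_\De)=\ell_j(c_\De)$.
\end{proof}

From now on $H$ is mass linear with coefficients $\ga_i$. Translating $\De$ in \eqref{eq:ml} shows that $H=\sum\ga_i\eta_i$. Call a set $I$ of indices {\bf balanced} if $\sum_{i\in I}\ga_i=0$.

\begin{cor}\label{cor:iness}
$H$ is inessential exactly if $A$ is a disjoint union of balanced sets, each consisting of mutually equivalent facets.
\end{cor}

\begin{proof}
The condition is sufficient because $H=\sum\ga_i\eta_i$. Conversely, if $H$ is inessential, the last formula in Lemma \ref{le:equiv} shows that each equivalence class is balanced.
\end{proof}

Put $h=\sum\ga_i\ell_i$. Equation \eqref{eq:ml} says that $\int_\De h=0$ on the chamber. Differentiate once in each variable $\ka_i$ with $i\in I$. Since $\partial h/\partial\ka_i=\ga_i$, we find that
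\begin{equation}\label{eq:key}
\int_{F_I}h+\sum_{i\in I}\ga_iV_{I\less i}=0 .
\end{equation}

\begin{lemma}\label{le:basic}
\begin{itemize}
\item[(i)] If $I$ is a nonface or contains $A$, then $\sum_{i\in I}\ga_iV_{I\less i}=0$.
\item[(ii)] If $|I|=n+1$, then $\{i\in I\mid I\less i\in K\}$ is balanced.
\item[(iii)] $\sum\ga_i=0$. If $\De$ is a combinatorial product, each block is balanced.
\item[(iv)] Suppose that $i\in A$, and that $F_{ij}=\emptyset$ or $A=\{i,j\}$. Then $F_i\sim F_j$ and $\ga_i+\ga_j=0$. In particular, $H$ is inessential if $|A|\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) the integral in \eqref{eq:key} vanishes, and (ii) is a special case of (i).

For (iii), fix a vertex $F_I$ and apply (ii) to $I\cup j$ for each $j\notin I$. The resulting balanced set consists of $j$ and those $i\in I$ for which the edge $F_{I\less i}$ ends on $F_j$. These sets partition the indices, and in a combinatorial product they are the blocks.

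In (iv) we have $\ga_iV_j+\ga_jV_i=0$ by (i), so Lemma \ref{le:equiv} applies. The last claim follows from Corollary \ref{cor:iness}, since (iii) excludes $|A|=1$.
\end{proof}

\subsection{Bundles}

We need bundles only when the fiber is a simplex. In this case the definition in \cite{II} reads as follows.

\begin{defn}\label{def:bundle}
$\De$ is a {\bf $\De_k$ bundle over $\widehat\De$} if there is a set $P$ of $k+1$ indices such that $K(\De)=\partial P*K(\widehat\De)$, $\eta_P=0$, and the conormals of $\widehat\De$ are the images of the remaining conormals in $\ft/\mathrm{span}\{\eta_i\mid i\in P\}$.
\end{defn}

Thus, whenever $K=\partial P*L$ and $\eta_P=0$, the polytope $\De$ is a $\De_{|P|-1}$ bundle over its face $F_{P\less i}$, for any $i\in P$.

\begin{lemma}[Batyrev]\label{le:bat}
Every combinatorial product has a block $P$ with $\eta_P=0$.
\end{lemma}

\begin{proof}
Since $\De$ is bounded, there are nontrivial relations $\sum m_i\eta_i=0$ with nonnegative integer coefficients. The weight $\sum m_i\ka_i$ of such a relation equals $\sum m_i\ell_i(x)$ for every $x$. Taking $x$ in the interior of $\De$, we see that all weights are positive and that there is a relation of least weight. Its support is a nonface, as otherwise the weight would vanish. So the support contains a block $P$.

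Let $v$ be a vertex at which $\eta_P$ is maximal. Then $\eta_P$ is a nonnegative integer combination of the conormals at $v$. Substituting this combination for $\eta_P$ in our relation lowers the weight by $\ell_P(v)>0$. Hence the new relation is trivial, and $\eta_P=0$.
\end{proof}

\begin{lemma}\label{le:pairs}
Let $C$ be a block of a combinatorial product. If every other block is a pair of equivalent facets, then $\eta_C=0$.
\end{lemma}

\begin{proof}
There are $n+1-|C|$ other blocks. Their roots are linearly independent and are annihilated by the $\eta_i$ with $i\in C$. So these $|C|$ conormals satisfy a linear relation. Intersecting one facet from each of the other blocks gives a smooth simplex whose facets are indexed by $C$. Up to scale, the only relation among the conormals of a smooth simplex is that their sum vanishes. Hence the relation is $\eta_C=0$.
\end{proof}

\begin{prop}\label{prop:tower}
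Suppose that $H$ is essential on a combinatorial product $\De$. Then $n\ge3$. If $n=3$, then $\De$ is a $\De_2$ bundle over $\De_1$. If $n=4$, then $\De$ is as in {\rm(a1)}, {\rm(a2)} or {\rm(a3)}.
\end{prop}

\begin{proof}
By Lemma \ref{le:bat}, $\De$ is a simplex bundle over a combinatorial product with one block fewer. Repeating this exhibits $\De$ as a tower of simplex bundles. It orders the blocks $P_1,\dots,P_r$ so that each $\eta_{P_s}$ lies in the span of the conormals from earlier blocks.

The conormals outside $P_r$ span a space of dimension at most $n+1-|P_r|$. So the facets in $P_r$ are mutually equivalent, by Lemma \ref{le:equiv}(iii). By Lemma \ref{le:basic}, every block is balanced, and a two-element block that meets $A$ is a pair of equivalent facets. Since $H$ is essential, Corollary \ref{cor:iness} forces $|P_s|\ge3$ for some $s<r$.

Now $\sum(|P_s|-1)=n$, so $n\ge3$. If $n=3$, the sequence of block sizes is $(3,2)$. If $n=4$, it is $(4,2)$, which is (a1); or $(2,3,2)$, which is (a2); or $(3,3)$ or $(3,2,2)$, both of which are (a3).
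\end{proof}

\subsection{Expansions}\label{ss:exp}

\begin{defn}\label{def:dexp}
Let $\widetilde\De$ be a polytope, and let $\widetilde\ell$ and $\widetilde\ell\,'$ be the defining functions of two of its facets. The {\bf double expansion} of $\widetilde\De$ along these facets is
$$
\{(x,y,z)\in\widetilde\De\times\R^2\mid 0\le y\le\widetilde\ell(x),\ \ 0\le z\le\widetilde\ell\,'(x)\}.
$$
The four displayed inequalities define its {\bf base-type facets}.
\end{defn}

\begin{lemma}\label{le:dexp}
If $F_1\sim F_2$, $F_3\sim F_4$, and $F_{12}$ and $F_{34}$ are nonempty, then $\De$ is a double expansion of $F_{13}$ with base-type facets $F_1,\dots,F_4$.
\end{lemma}

\begin{proof}
Let $\xi$ and $\zeta$ be roots for the two pairs, with $\langle\eta_2,\xi\rangle=\langle\eta_4,\zeta\rangle=1$. Every point of $\ft^*$ is uniquely of the form $x+y\xi+z\zeta$ with $\ell_1(x)=\ell_3(x)=0$, and this splitting respects the lattice. At this point $\ell_1,\dots,\ell_4$ take the values
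$$
y,\qquad \ell_2(x)-y,\qquad z,\qquad \ell_4(x)-z,
$$
and every other $\ell_k$ takes the value $\ell_k(x)$. So $\De$ is given by the conditions $x\in F_{13}$, $0\le y\le\ell_2(x)$ and $0\le z\le\ell_4(x)$. A point of $F_{12}$ has $\ell_2(x)=0$, so $\ell_2$ does define a facet of $F_{13}$. The same holds for $\ell_4$.
\end{proof}

\subsection{Blowing down}\label{ss:down}

\begin{defn}\label{def:blowup}
Let $\ov F_C$ be a face of $\ov\De$ with $|C|\ge2$. A {\bf blowup} of $\ov\De$ along $\ov F_C$ is a polytope $\ov\De\cap\{\ell_C\ge\eps\}$, where $\eps>0$ is less than the value of $\ell_C$ at every vertex outside $\ov F_C$.
\end{defn}

The following criterion is a variant of \cite[Proposition 2.5.1]{II}.

\begin{prop}\label{prop:down}
Let $F_g$ be a symmetric facet of $\De$ that is a combinatorial product, and let $C$ be one of its blocks. Assume that
\begin{itemize}
\item[(i)] $\eta_C=\eta_g$, and
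\item[(ii)] for each other block $B$ of $F_g$, the minimum of $\ell_B$ over $\De$ is not attained on $F_g$.
\end{itemize}
Then $\De$ is a blowup of a smooth polytope $\ov\De$ along $\ov F_C$, and $F_g$ is the new facet. The face $\ov F_C$ meets $\ov F_k$ whenever $F_g$ meets $F_k$. Moreover, $H$ is mass linear on $\ov\De$ with the same coefficients.
\end{prop}

\begin{proof}
Define $\ov\De$ by dropping the inequality $\ell_g\ge0$. It is bounded by (i). Its vertices with $\ell_g>0$ are vertices of $\De$. It has no vertex with $\ell_g=0$, since a point of $F_g$ lies on at most $n-1$ other facets. It has at least one vertex with $\ell_g<0$, since $\ov\De\ne\De$. Let $v$ be any such vertex, and put $J=\{k\mid\ell_k(v)=0\}$.

The segment from $v$ to any $w\in\De$ meets $F_g$. Taking $w\in F_k$ with $k\in J$, we see that $F_k$ meets $F_g$. So $J$ lies in the union of the blocks of $F_g$. Suppose that $J$ contains a block $B\ne C$, and let $w$ minimize $\ell_B$ over $\De$. As $\ell_B(v)=0\le\ell_B(w)$, the point where the segment meets $F_g$ is also a minimizer, contrary to (ii). Therefore
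$$
n\le|J|\le|C|+\sum_{B\ne C}(|B|-1)=n ,
$$
and $J$ consists of $C$ together with all but one element of each other block. For $i\in C$, the set $(J\less i)\cup g$ thus defines a vertex of $\De$. By (i), it follows that the conormals indexed by $J$ form a lattice basis.

We have shown that $\ov\De$ is smooth, and that $\ell_g>0$ at all its vertices outside $\ov F_C$. By (i), $\ell_g=\ell_C-\eps$, where $\eps=-\ell_g(v)>0$. Hence $\De$ is a blowup along $\ov F_C$. Each vertex of $F_g$ is interior to an edge of $\ov\De$ with one end on $\ov F_C$, which gives the second claim.

Finally, for $\ka'$ near $\ka$ and $0<\eps'\le\eps$, the polytope $\ov\De(\ka')\cap\{\ell_C\ge\eps'\}$ lies in the chamber of $\De$, and so satisfies \eqref{eq:ml}. Since $\ga_g=0$, the last claim follows by letting $\eps'\to0$.
\end{proof}

Case (b) of the theorem arises as follows; compare \cite[Proposition 5.3.7]{II}.

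\begin{prop}\label{prop:caseb}
Let $\De$ be an allowed blowup of $\ov\De$. If $H$ is essential on $\De$ and inessential on $\ov\De$, then $\ov\De$ satisfies {\rm(b)}.
\end{prop}

\begin{proof}
Let $\ov F_C$ be the face that is blown up. By Corollary \ref{cor:iness}, equivalence in $\ov\De$ partitions $A$ into balanced sets. If $C$ contains both or neither of two equivalent facets, then their root is annihilated by the new conormal $\eta_C$, so they remain equivalent in $\De$.

Since $H$ is essential on $\De$, the set $C$ must therefore meet $A$. So $A=\{i,j,k,l\}$, where $C\cap A=\{i,j\}$ and both $\{i,j\}$ and $\{k,l\}$ are balanced. For the same reason, we cannot have both $\ov F_i\sim\ov F_j$ and $\ov F_k\sim\ov F_l$. No one-element subset of $A$ is balanced. Hence, after exchanging $k$ and $l$ if necessary, the partition is $\{i,k\},\{j,l\}$. The edge $\ov F_C$ meets $\ov F_k$ and $\ov F_l$, so $\ov F_{ik}$ and $\ov F_{jl}$ are nonempty. Now apply Lemma \ref{le:dexp}.
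\end{proof}

\section{The signs of the coefficients}\label{sec:sign}

In this section the dimension is arbitrary. We study the intersection $F_+=F_{A_+}$ of the positive facets.

\subsection{The positive face}

\begin{lemma}\label{le:meet}
\begin{itemize}
\item[(i)] $F_+$ is nonempty and meets every symmetric face. The same holds for $F_{A_-}$.
\item[(ii)] A symmetric facet $F_g$ meets every asymmetric facet, and $H$ restricts to a mass linear function on $F_g$ with the same coefficients.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F_J$ be a symmetric face, possibly $\De$ itself. Suppose that $J\cup A_+$ contains a minimal nonface $P$. Then $P$ meets $A_+$ and misses $A_-$, and $V_{P\less i}>0$ for every $i\in P$. So $\sum_{i\in P}\ga_iV_{P\less i}>0$, contrary to Lemma \ref{le:basic}(i). The same argument applies to $A_-$. This proves (i) and the first claim in (ii).

Translate $\De$ so that $\ka_g=0$. Equation \eqref{eq:key} for $I=\{g\}$ reads $\int_{F_g}h=0$, which is \eqref{eq:ml} for $F_g$.
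\end{proof}

The next lemma shows that each facet that misses $F_+$ splits off a simplex factor.

\begin{lemma}\label{le:split}
Suppose that $F_j\cap F_+=\emptyset$, and let $P\subset A_+\cup j$ be a minimal nonface. Then $P$ contains $j$, it is balanced, and $K=\partial P*K(F_{P\less j})$. In particular, $P$ is disjoint from every other minimal nonface.
\end{lemma}

\begin{proof}
We have $j\in P$ because $F_+\ne\emptyset$. For $i\in P$, let $L_i$ be the nerve of $F_{P\less i}$. This face has dimension $n+1-|P|$, and its facets are indexed by elements outside $P$. Let $T\in L_i$ correspond to one of its vertices. Then $P\cup T$ has $n+1$ elements, and removing an element of $T$ leaves a nonface. By Lemma \ref{le:basic}(ii), the nonempty set
$$
\{k\in P\mid T\in L_k\}
$$
is balanced. All elements of $P\less j$ are positive, so this set contains $j$. Thus $L_i\subset L_j$, and Lemma \ref{le:nerve}(i) gives $L_i=L_j$ for every $i\in P$.

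It follows that the displayed set is all of $P$, so $P$ is balanced. It also follows that $K$ contains $\partial P*L_j$, which is the nerve of the $n$-dimensional polytope $\De_{|P|-1}\times F_{P\less j}$. By Lemma \ref{le:nerve}(i) again, $K=\partial P*L_j$. The other minimal nonfaces of this join are those of $L_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:product}}

Since $|A_+|\ge n-1$, the face $F_+$ is a vertex or an edge. For each facet $F_j$ that misses $F_+$, choose a minimal nonface $P_j\subset A_+\cup j$. These sets are distinct, because $P_j\less A_+=\{j\}$. By Lemma \ref{le:split}, they are pairwise disjoint.

If $F_+$ is a vertex, there are $N-n$ of them. If $F_+$ is an edge, with ends on $F_a$ and $F_b$, there are $N-n-1$ of them. In that case $A_+\cup\{a,b\}$ contains one more minimal nonface, which differs from each $P_j$ and so is disjoint from it. In both cases we have found $N-n$ pairwise disjoint nonfaces, and Lemma \ref{le:nerve}(ii) completes the proof. \qed

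\section{$4$-dimensional polytopes}\label{sec:4d}

Throughout this section $n=4$, the function $H$ is essential, $A_+=\{1,2\}$, and $A_-$ is $\{3\}$ or $\{3,4\}$. Thus $Q=F_{12}$ is a polygon. If $F_k$ cuts out a side of $Q$, we call it the {\bf side $k$}. Its conormal $u_k$ is the image of $\eta_k$ in $\ft/\mathrm{span}(\eta_1,\eta_2)$.

\subsection{Symmetric facets}

By Lemma \ref{le:meet}(i), every symmetric facet cuts out a side of $Q$, and two symmetric facets meet exactly if their sides are adjacent.

\begin{lemma}\label{le:table}
Let $g$ be a symmetric side of $Q$, with neighbors $a$ and $b$. Then $F_g$ is a combinatorial product with balanced blocks, and $a$ and $b$ lie in one block $C_g$. Up to exchanging $a$ and $b$, the blocks are as follows, for some labelling $\{i,j\}=\{1,2\}$ and $\{k,l\}=\{3,4\}$.
$$
\begin{array}{c|l|l|l}
|A| & \text{neighbors} & C_g & \text{other blocks}\\ \hline
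3 & a=3,\ b \text{ symmetric} & \{1,2,3,b\} & \text{none}\\
3 & a,b \text{ symmetric} & \{a,b\} & \{1,2,3\}\\ \hline
4 & a=3,\ b=4 & \{1,2,3,4\} & \text{none}\\
4 & a=k,\ b \text{ symmetric} & \{i,k,b\} & \{j,l\}\\
4 & a,b \text{ symmetric} & \{a,b\} & \{i,k\},\ \{j,l\}
\end{array}
$$
\end{lemma}

\begin{proof}
By Lemma \ref{le:meet}(ii), $H$ is mass linear on the $3$-dimensional polytope $F_g$, with two positive facets. So $F_g$ is a combinatorial product by Theorem \ref{thm:product}, and its blocks are balanced by Lemma \ref{le:basic}(iii). Its facets are indexed by $A\cup\{a,b\}$, so it has $|A\cup\{a,b\}|-3$ blocks. The indices $a$ and $b$ share a block, because they cut off the ends of the edge $F_g\cap Q$.

Since $A$ is balanced, it has a nonempty proper balanced subset only if $|A|=4$, and any such subset consists of one positive and one negative index. This leaves only the possibilities in the table.
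\end{proof}

A {\bf chain} is a sequence of lattice vectors $\al_0,\dots,\al_{m+1}\in\ft$ that project to the conormals of consecutive sides of $Q$ and satisfy
$$
\al_{s-1}+\al_{s+1}=d_s\al_s\qquad(1\le s\le m)
$$
for some real numbers $d_s$. All terms of a chain lie in the plane spanned by $\al_0$ and $\al_1$. The {\bf angle} of the chain is the total angle through which the projected conormals turn.

The next lemma is a version of a standard argument for smooth polygons; compare \cite[\S2.5]{Fu} and \cite[Lemma 2.5.6]{II}.

\begin{lemma}\label{le:chain}
Consider a chain with $m\ge2$ and angle at most $\pi$. Suppose that an integral $\xi\in\ft^*$ satisfies $\langle\al_0,\xi\rangle=1$ and $\langle\al_{m+1},\xi\rangle=-1$. Then $d_s=1$ for some $1\le s\le m$ with $\langle\al_s,\xi\rangle\ne0$.
\end{lemma}

\begin{proof}
Each $d_s$ is an integer, because $Q$ is smooth. It is positive, because $m\ge2$ and so any three consecutive conormals of the chain turn through less than $\pi$.

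The integers $t_s=\langle\al_s,\xi\rangle$ satisfy $t_{s-1}+t_{s+1}=d_st_s$, so no two consecutive ones vanish. Hence $M=\max_{1\le s\le m}|t_s|$ is at least $1$, and it bounds $|t_0|$ and $|t_{m+1}|$ as well. If $1\le s\le m$, $|t_s|=M$ and $d_s\ge2$, then $t_{s-1}=t_s=t_{s+1}$. So if $d_s\ge2$ whenever $|t_s|=M$, the whole sequence is constant. This is impossible, since $t_0\ne t_{m+1}$.
\end{proof}

\subsection{Three asymmetric facets}\label{ss:three}

\begin{prop}\label{prop:three}
If $A=\{1,2,3\}$, then $\De$ is a $\De_2$ bundle over a polygon, a combinatorial product, or an allowed blowup.
\end{prop}

\begin{proof}
If $\eta_A=0$, then $F_3$ misses $Q$, since facets that meet have independent conormals. The balanced set $P$ of Lemma \ref{le:split} can only be $A$. So $K=\partial A*K(Q)$, and $\De$ is a $\De_2$ bundle over $Q$.

Assume now that $\eta_A\ne0$. Put $\al(g)=\eta_g$ for each symmetric side $g$, and put $\al(3)=\eta_A$ if $3$ is a side. These vectors project to the conormals of $Q$. Call a side {\bf special} if its vector is a multiple of $\eta_A$.

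Let $g$ be a side that is not special, with neighbors $a$ and $b$. It is symmetric. By Lemma \ref{le:bat}, some block $P$ of $F_g$ has $\eta_P\in\R\eta_g$. This block is not $A$, so by Lemma \ref{le:table} it is $C_g$. Thus
\begin{equation}\label{eq:three}
\al(a)+\al(b)=\eta_{C_g}\in\R\,\al(g).
\end{equation}

Suppose that at most one side is special. List all the sides in cyclic order, starting with the special one if it exists. By \eqref{eq:three} their vectors form a chain, so the symmetric conormals lie in a plane. Then $F_1\sim F_2\sim F_3$ by Lemma \ref{le:equiv}(iii), and $H$ is inessential, a contradiction.

Special sides are parallel, so there are exactly two of them, $e$ and $e'$, and $u_{e'}=-u_e$. Name them so that $\al(e)$ is a positive multiple of $\eta_A$. If $3$ is a side, then $e=3$; so every side other than $e$ is symmetric. The set on which $\ell_A$ attains its minimum over $\De$ is
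$$
f=F_{123}\ \text{ if } e=3,\qquad f=F_e\ \text{ otherwise.}
$$
The remaining sides form two nonempty arcs from $e$ to $e'$.

\medskip
\noindent{\bf Case (a):} {\it The arcs are single sides $g$ and $g'$.}

If $e=3$, then $N=6$, and $\{g,g'\}$ and $A\cup e'$ are nonfaces. Otherwise $N=7$, and $\{g,g'\}$, $\{e,e'\}$ and $A$ are nonfaces. By Lemma \ref{le:nerve}(ii), $\De$ is a combinatorial product.

\medskip
\noindent{\bf Case (b):} {\it One arc is $g_1,\dots,g_m$ with $m\ge2$.}

The vectors $\al(e),\eta_{g_1},\dots,\eta_{g_m},\al(e')$ form a chain of angle $\pi$. The conormals $\eta_1,\eta_2,\eta_{g_1},\eta_e$ form a lattice basis. Let $\xi$ vanish on the first three and equal $1$ on the last. Then $\langle\al(e),\xi\rangle=1$ and $\langle\al(e'),\xi\rangle=-1$.

Lemma \ref{le:chain} gives a side $g=g_s$ with $\eta_{C_g}=\eta_g$, and $s\ne1$ because $\langle\eta_{g_1},\xi\rangle=0$. So $g$ is not adjacent to $e$. Hence both of its neighbors are symmetric, the only other block of $F_g$ is $A$, and $F_g$ misses $f$. By Proposition \ref{prop:down}, $\De$ is an allowed blowup along a symmetric $2$-face.
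\end{proof}

\subsection{Four asymmetric facets}\label{ss:four}

\begin{prop}\label{prop:four}
If $A=\{1,2,3,4\}$, then $\De$ is a combinatorial product or an allowed blowup.
\end{prop}

\begin{proof}
Suppose that $F_3$ misses $Q$. Lemma \ref{le:split} then gives a balanced nonface in $\{1,2,3\}$, which must be a pair $\{i,3\}$. By Lemma \ref{le:basic}(iv), $F_i\sim F_3$. So $H-\ga_3(\eta_3-\eta_i)$ is mass linear with only two asymmetric facets. It is therefore inessential, and so is $H$, a contradiction. Thus $3$ is a side of $Q$, and likewise so is $4$.

The symmetric sides form two arcs from $3$ to $4$, one of which may be empty. Call an arc {\bf long} if it has at least two sides. If neither arc is long, then either $N=5$ and $\De$ is a simplex, or $N=6$ and both $A$ and its complement are nonfaces. In both cases $\De$ is a combinatorial product. So assume that there is a long arc.

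\medskip
\noindent{\bf Step 1:} {\it Each long arc gives a chain.}

Let $g_1,\dots,g_m$ be a long arc, listed from $3$ to $4$. By Lemma \ref{le:table}, the blocks of $F_{g_s}$ divide $A$ into two balanced pairs $\{i,3\}$ and $\{j,4\}$. For both $F_{g_s}$ and $F_{g_{s+1}}$, these are the pairs of opposite sides of the quadrilateral $F_{g_s}\cap F_{g_{s+1}}$. So $i$ does not depend on $s$, and we call it the {\bf type} of the arc. Put
$$
\al_0=\eta_i+\eta_3,\qquad \al_s=\eta_{g_s}\ \ (1\le s\le m),\qquad \al_{m+1}=\eta_j+\eta_4 .
$$
For $g=g_s$ we have $\eta_{C_g}=\al_{s-1}+\al_{s+1}$. Every other block of $F_g$ is a pair of disjoint asymmetric facets of $F_g$, and these are equivalent in $F_g$ by Lemma \ref{le:basic}(iv). Lemma \ref{le:pairs}, applied to $F_g$, now gives $\eta_{C_g}\in\R\eta_g$. So the $\al_s$ form a chain.

\medskip
\noindent{\bf Step 2:} {\it One of these chains satisfies the hypotheses of Lemma \ref{le:chain}.}

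If $u_4=-u_3$, the chain of any long arc has angle $\pi$. We may then take any integral $\xi$ that vanishes on $\eta_1$ and $\eta_2$ and equals $1$ on $\eta_3$.

Otherwise $u_3$ and $u_4$ are linearly independent. We claim that both arcs are long and that their types differ. Fix a long arc, of type $i$. Its chain lies in the plane
$$
\Pi=\mathrm{span}(\eta_i+\eta_3,\ \eta_j+\eta_4),
$$
which also contains $\eta_A\ne0$. If the other arc is long and of type $i$, its chain lies in $\Pi$ too. If it is a single side $g$, then $F_g$ is a simplex, so $\eta_A\in\R\eta_g$ and hence $\eta_g\in\Pi$. Thus, if the claim fails, $\Pi$ contains every symmetric conormal. Then all conormals other than $\eta_i$ and $\eta_3$ lie in $\Pi+\R\eta_4$, so $F_i\sim F_3$. Likewise $F_j\sim F_4$. By Corollary \ref{cor:iness}, $H$ is inessential. This contradiction proves the claim.

The angles of the two chains add up to $2\pi$. Choose a chain of angle at most $\pi$, and let $i$ be its type. Let $g'$ be the side of the {\it other} arc that is adjacent to $3$. That arc has type $j$, so the blocks of $F_{g'}$ are $\{j,3,b\}$ and $\{i,4\}$ for some symmetric $b$. Hence $F_j\cap F_3\cap F_{g'}$ is an edge with ends on $F_4$ and $F_i$. Let $\xi$ be its primitive direction, pointing towards $F_i$. By smoothness,
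$$
\langle\eta_i,\xi\rangle=1,\qquad\langle\eta_4,\xi\rangle=-1,\qquad
\langle\eta_j,\xi\rangle=\langle\eta_3,\xi\rangle=0 .
$$
So $\langle\al_0,\xi\rangle=1$ and $\langle\al_{m+1},\xi\rangle=-1$, as required.

\medskip
\noindent{\bf Step 3:} {\it The blowdown.}

Lemma \ref{le:chain} gives a side $g$ of a long arc with $\eta_{C_g}=\eta_g$. Any other block $B$ of $F_g$ is contained in $\{1,2,3\}$ or in $\{1,2,4\}$. Since $3$ and $4$ are sides of $Q$, the face $F_B$ is nonempty. So the minimum of $\ell_B$ over $\De$ is zero, and it is not attained on $F_g$. Therefore Proposition \ref{prop:down} applies. The block $C_g$ is balanced and appears in one of the last two rows of the table, and $F_g$ meets every asymmetric facet. Hence the blowup is allowed.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Further results}\label{sec:further}

\subsection{Dimensions at most three}

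The main classification result of \cite{I} for smooth polytopes was not used above. It now follows in a few lines.

\begin{cor}[McDuff--Tolman]
If a smooth polytope of dimension at most three has an essential mass linear function, then it is a $\De_2$ bundle over $\De_1$.
\end{cor}

\begin{proof}
By Lemma \ref{le:basic}(iv), $|A|\ge3$. After a change of sign, $|A_+|\ge2\ge n-1$. Now apply Theorem \ref{thm:product} and Proposition \ref{prop:tower}.
\end{proof}

\subsection{Polytopes with $2n$ asymmetric facets}

Our last result answers \cite[Question 1.3.3]{II}.

\begin{cor}
If a mass linear function on a smooth $n$-dimensional polytope $\De$ has $2n$ asymmetric facets, then $\De$ is a product of $n$ intervals.
\end{cor}

\begin{proof}
After a change of sign, $|A_+|\ge n$. So $\De$ is a combinatorial product by Theorem \ref{thm:product}. Each of its $N-n$ blocks has at least two elements, so $N\le2n$. Hence $N=2n$, and every block is a pair of disjoint asymmetric facets. These are equivalent by Lemma \ref{le:basic}(iv). By Lemma \ref{le:pairs}, the two conormals in each block are opposite.
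\end{proof}

\end{document}
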